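# Quality control from a second moment: optimal testers for pattern counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quality control tester must accept a typical random input and reject every input on which a given statistic is far from its expectation. We prove a general theorem that turns a second-moment bound for *random* inputs into a tester that is sound on *all* inputs, losing only a constant factor.

We then solve the main open problem of Marcussen, Rubinfeld and Sudan on pattern counts. For permutation patterns of length $k$, the query complexity is $\Theta(k^{5/2}/\varepsilon^2)$ for the hardest pattern and $\Theta(k^2/\varepsilon^2)$ for a typical one. For every individual pattern, the sample complexity is, up to constants, the length at which the count in a random permutation has relative variance one. A single tester certifies all $k!$ patterns in time $\widetilde O(k^{5/2}/\varepsilon^2)$. We also obtain tight bounds for words and for vertex sampling in random graphs, and show that the $\chi^2$ lower-bound method is tight for every testing problem with a simple null and likelihood ratios at most 2.

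## 1. Introduction

### 1.1 The problem and previous results

Let $\rho(x)$ be the number of copies of a fixed pattern in an input $x$ of size $n$, divided by its expectation for a random input. A *quality control tester* [MRS25] has query access to $x$ and must

- accept a random input with probability at least $1-\delta$, for all large $n$;
- reject every $x$ with $|\rho(x)-1|>\varepsilon$ with probability at least $2/3$.

We consider three cases.

- **Permutation patterns** [MRS26]. The random input is an i.i.d. sequence from a non-atomic law on $\mathbb R$. A copy of $\tau\in S_k$ is a subsequence ordered like $\tau$.
- **Words** [MRS26]. The random input is i.i.d. on a finite alphabet of at least two letters, with least letter probability $p_{\min}$. A copy of a word of length $k$ is a subsequence equal to it.
- **Motifs** [MRS25]. The random input is $G(n,p)$ with $p\le1/2$. We count induced copies of a fixed graph $H$ of maximum degree $\Delta\ge1$.

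Throughout, $k\ge2$ and $0<\varepsilon\le1/2$, and $\delta\le 1/10$ is fixed. The constants $c,C>0$ depend at most on $\delta$ and may change from line to line. We write $(k)_j$ for the falling factorial. Our testers reject outright when $n$ is below a threshold polynomial in their query bound.

A tester is *sample-based* if it sees only the structure induced on uniformly random elements. For permutation patterns, this is the relative order of their positions and of their values. The testers of [MRS26] are sample-based. Let $q(\tau,\varepsilon)$ be the optimal query complexity over all testers, including adaptive ones. Let $s(\tau,\varepsilon)\ge q(\tau,\varepsilon)$ be the optimum over sample-based testers.

The main open problem of [MRS26] is to determine the exact dependence on the parameters. The previous bounds below are from [MRS26], except in the last row, which is from [MRS25].

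| Problem | Previous | This paper |
|---|---|---|
| Hardest permutation pattern, queries | $k^{2-o(1)}$ to $\widetilde O(k^7/\varepsilon^2)$ | $\Theta(k^{5/2}/\varepsilon^2)$ |
| Typical permutation pattern, queries | $k^{3/2-o(1)}$ to $\widetilde O(k^7/\varepsilon^2)$ | $\Theta(k^2/\varepsilon^2)$ |
| Hardest permutation pattern, time | $\widetilde O(k^8/\varepsilon^5)$ | $\widetilde\Theta(k^{5/2}/\varepsilon^2)$ |
| Hardest word, queries | $\Omega(k^2/\varepsilon^2p_{\min})$ to $\widetilde O(k^5/\varepsilon^2p_{\min}^2)$ | $\Theta(k^2/\varepsilon^2p_{\min})$ |
| Hardest word, time | $\widetilde O(k^7/\varepsilon^2p_{\min}^2)$ | $\widetilde\Theta(k^2/\varepsilon^2p_{\min})$ |
| Motif $H$, vertices inspected | $p^{-\Theta(\Delta)}$ | $\Theta_{H,\varepsilon}(p^{-\Delta})$ |

### 1.2 New results

The first theorem applies to any class of finite structures closed under restriction and relabelling, with finitely many structures on each ground set. For a structure $x$ on $[n]$ and an injective tuple $a\in[n]^N$, let $x|a$ be the induced structure on $[N]$. We assume that for a random input $x$ and a uniform $a$, the law $\mathcal D_N$ of $x|a$ does not depend on $n$.

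For a function $\varphi\ge0$ on structures on $[N]$, define
$$\varphi^*(u)=\max\{2^{-|S|}\varphi(v):\ S\subseteq[N],\ u\text{ and }v\text{ agree on }[N]\setminus S\}.$$
Thus an adversary may rewrite elements, paying a factor 2 for each one.

**Theorem 1 (a second moment suffices).** *Suppose $\mathbb E_{u\sim\mathcal D_N}\varphi^*(u)^2\le\delta\varepsilon^2/72$. Then a sample-based tester with $36N$ samples accepts a random input with probability at least $1-\delta$, and rejects every $x$ satisfying $\mathbb E_a\varphi(x|a)>\varepsilon$ with probability at least $2/3$.*

For counts we take $\varphi=|\rho-1|$. No bound is needed on the variance for the actual input, which can be exponentially large. That variance was the main obstacle in [MRS25, MRS26]. Theorem 1 also has a converse (Section 2).

**Theorem 2 (permutation patterns).** *For every $\tau\in S_k$,*
$$c\,k^2/\varepsilon^2\le q(\tau,\varepsilon)\le s(\tau,\varepsilon)\le C\,k^{5/2}/\varepsilon^2 .$$
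*Both ends are attained. If $\tau$ is monotone, then $q(\tau,\varepsilon)\ge ck^{5/2}/\varepsilon^2$. For each $t\ge1$, all but a $1/t$ fraction of patterns satisfy $s(\tau,\varepsilon)\le Ctk^2/\varepsilon^2$.*

**Theorem 3 (every individual pattern).** *Let $N^*(\tau)$ be the least $N\ge k$ for which the number of copies of $\tau$ in a random permutation of length $N$ has variance at most its squared mean. Then*
$$cN^*(\tau)\le s(\tau,\varepsilon)\le CN^*(\tau)/\varepsilon^2 .$$

**Theorem 4 (near-optimal time).** *Given the quantiles of the null law, one nonadaptive tester running in time $\widetilde O(k^{5/2}/\varepsilon^2)$ is sound for all $\tau\in S_k$ simultaneously. For words, one tester running in time $\widetilde O(k^2/\varepsilon^2p_{\min})$ is sound for all words of length $k$.*

**Theorem 5 (words and motifs).** *Every word has a tester using $O(k^2/\varepsilon^2p_{\min})$ samples, which matches the lower bound of [MRS26, §4.2]. For every motif $H$, sampling $O_H(p^{-\Delta}/\varepsilon^2)$ vertices suffices, and every adjacency-query tester must inspect $\Omega_H(p^{-\Delta})$ vertices.*

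The method also gives a formula for arbitrary testing problems. Let $\lambda$ be a distribution on $[m]$ with least probability $\lambda_{\min}>0$, and let $\mathcal B$ be any set of distributions on $[m]$. Let $n(\mathcal B)$ be the number of i.i.d. samples needed to accept $\lambda$ and reject every $\mu\in\mathcal B$, with the error probabilities above. Let $N_\chi$ be the least $N$ such that
$$\chi^2\big(\mathbb E_{\mu\sim\pi}\,\mu^{\otimes N}\,\big\|\,\lambda^{\otimes N}\big)\ge1/4$$
for every finitely supported prior $\pi$ on $\mathcal B$. This is the lower bound given by Ingster's $\chi^2$ method [IS] with the best prior.

**Theorem 6 (the $\chi^2$ method is tight).** *We have $N_\chi\le n(\mathcal B)\le C(N_\chi+\lambda_{\min}^{-1}\log 2m)$. If $\mu\le2\lambda$ for all $\mu\in\mathcal B$, then $n(\mathcal B)=\Theta(N_\chi)$.*

**Scope.** The testers that are optimal up to constants take exponential time, and the fast testers lose logarithmic factors. Theorem 3 concerns sample-based testers and is tight for fixed $\varepsilon$. For motifs, the exponent of the number of adjacency queries lies between $\Delta$ and $2\Delta$; we do not determine it.

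**Sources of ideas.** Lemma 7 is an analogue of reverse hypercontractivity [B, MOS] for subsampling, and it tensorizes in the usual way. See [LHV] for other uses of reverse hypercontractivity in testing. The quantities $W_j$ below play the role of the derivatives in Kim–Vu concentration [KV]. Pinsky [P] proved that $k^{5/2}$ is the variance threshold for the increasing pattern, and Section 3 extends his computation. Section 6 refines the jumbledness idea of [MRS26] and uses Levin's work-investment strategy [G].

## 2. From a second moment to a tester

**Lemma 7.** *Let $\mu$ be a distribution on a finite set $\Omega$. Let $\hat\mu_1,\dots,\hat\mu_N$ be the empirical measures of $N$ independent samples of size $36$ from $\mu$. Let $T:\Omega^N\to(0,\infty)$. Then*
$$\mathbb E\,\|T\|^{-1}_{L^2(\hat\nu_1\times\dots\times\hat\nu_N)}\le\Big(\int T\,d\nu^{\otimes N}\Big)^{-1}$$
*in each of the following cases.*

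*(a) $\nu=\mu$, $\hat\nu_i=\hat\mu_i$, and changing one coordinate changes $T$ by a factor of at most 2.*

*(b) $\mu\le2\lambda$ for a distribution $\lambda$, $\nu=(\mu+\lambda)/2$, and $\hat\nu_i=(\hat\mu_i+\lambda)/2$.*

*Proof.* First let $N=1$. Normalize so that $\int T\,d\nu=1$, and put $Y=\int T^2d\hat\nu_1$. We find a number $\sigma\ge0$ and a mean-zero variable $\xi$ with
$$Y\ge\max\{(1+\sigma)/4,\ 1+\sigma+\xi\},\qquad \mathbb E\xi^2\le \sigma/4. \tag{1}$$

In case (a), take $\sigma=\operatorname{Var}_\mu T$ and $\xi=Y-1-\sigma$. Since $T\le2$, we have $\mathbb E\xi^2\le\frac1{36}\int(T^2-1)^2d\mu\le9\sigma/36$. Also $Y\ge\min T^2\ge\frac14\max T^2\ge(1+\sigma)/4$.

In case (b), put $f=T-1$, $\sigma=\frac13\int f^2d\nu$ and $\xi=2\int f\,d\hat\nu_1$. We have $\hat\nu_1\ge\lambda/2\ge\nu/3$. This gives both $Y\ge1+\xi+\sigma$ and $Y\ge(1+3\sigma)/3$. Also $\mathbb E\xi^2\le\frac1{36}\int f^2d\mu\le\sigma/6$.

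For all real $t$, we have $\max(1/4,1+t)^{-1/2}\le1-t/2+2t^2$. Applying this with $t=\xi/(1+\sigma)$ and using (1),
$$\mathbb EY^{-1/2}\le(1+\sigma)^{-1/2}\Big(1+\frac{\sigma}{2(1+\sigma)^2}\Big)\le1 .$$

For $N>1$, condition on $\hat\nu_1,\dots,\hat\nu_{N-1}$ and let $\|\cdot\|$ be the $L^2$ norm for their product. The case $N=1$ applies to $g(y)=\|T(\cdot,y)\|$. Together with the triangle inequality, it gives
$$\mathbb E_{\hat\nu_N}\|g\|_{L^2(\hat\nu_N)}^{-1}\le\Big(\int g\,d\nu\Big)^{-1}\le\Big\|\int T(\cdot,y)\,d\nu(y)\Big\|^{-1}.$$
The function $\int T(\cdot,y)\,d\nu(y)$ satisfies the hypothesis, so induction finishes the proof. ∎

**Proof of Theorem 1.** Assume $n\ge(36N)^2/\delta$. Draw $N$ groups of 36 independent uniform elements, and reject if any element repeats. Otherwise let $Y$ be the average of $\varphi^*(x|a)^2$ over the $36^N$ tuples $a$ that take one element from each group. Reject if $Y>\varepsilon^2/36$.

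A repeat has probability at most $\delta/2$. On a random input, given no repeat, $\mathbb EY\le\delta\varepsilon^2/72$. Markov's inequality gives completeness.

Now suppose $\mathbb E_a\varphi(x|a)>\varepsilon$. For all $a\in[n]^N$, injective or not, define
$$T(a)=\max_{b\text{ injective}}2^{-\operatorname{dist}(a,b)}\varphi(x|b),$$
where dist is Hamming distance. This function satisfies Lemma 7(a). For injective $a$, we have $\varphi(x|a)\le T(a)\le\varphi^*(x|a)$.

At least half of all tuples are injective, so $T$ has mean greater than $\varepsilon/2$. By Lemma 7 and Markov's inequality, the empirical $L^2$ norm of $T$ exceeds $\varepsilon/6$ with probability at least $2/3$. In that event either an element repeats or $Y>\varepsilon^2/36$. ∎

**A converse.** Take any sample-based tester with $N$ samples and completeness error $\delta'$. On $mN$ elements, let $\varphi$ be $2\varepsilon$ times its average rejection probability over $m$ disjoint groups. Then $\varphi$ has mean at least $4\varepsilon/3$ on bad inputs. Also $\varphi^*\le\varphi+\varepsilon/m$, and $\mathbb E\varphi^2\le4\varepsilon^2\delta'$ on random inputs. So the hypothesis of Theorem 1 holds when $m$ and $1/\delta'$ are large constants.

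**Counts.** Let $u\sim\mathcal D_N$ and $U=U_N=\rho(u)$. For $j\ge1$, define
$$W_j(u)=\max\frac{\#\{\text{copies }K\text{ in }v:\ K\cap S=J\}}{\text{expected number of copies under }\mathcal D_N}.$$
The maximum is over $J\subseteq S\subseteq[N]$ with $|J|=j$, and over $v$ agreeing with $u$ outside $S$.

**Corollary 8.** *If $\operatorname{Var}U+\sum_{j\ge1}\mathbb EW_j^2\le\delta\varepsilon^2/144$, then $36N$ samples suffice for quality control.*

*Proof.* Suppose $u$ and $v$ agree outside $S$. They have the same copies avoiding $S$. Splitting the other copies by their intersection with $S$ gives $|\rho(v)-\rho(u)|\le2^{|S|}\max_jW_j(u)$. So $\varphi=|\rho-1|$ satisfies $\varphi^*\le|U-1|+\max_jW_j$. Since $\mathbb E_a\rho(x|a)=\rho(x)$, we also have $\mathbb E_a\varphi(x|a)\ge|\rho(x)-1|$. Apply Theorem 1. ∎

**Proof of Theorem 5.** Put $D=1/p_{\min}$ for words, and $D=k!\,2^kp^{-\Delta}$ for a motif on $k$ vertices. Let $N\ge4k^2D$. For a set $I$ of elements of the pattern, let $U_I$ be the normalized count of the subpattern on $I$.

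Two random sets of size at most $k$ share $i$ elements with probability at most $(k^2/N)^i$. If they do, the probability that both are copies is at most $D^i$ times the product of the individual probabilities. Hence
$$\operatorname{Var}U_I\le\sum_{i\ge1}(k^2D/N)^i\le 2k^2D/N .$$

A copy $K$ counted by $W_j$ is determined by $K\setminus J$. This is a copy in $u$ of one of at most $k^j$ subpatterns. Each has expected count at most $(2kD/N)^j$ times that of the full pattern. Thus $\|W_j\|_2\le2(2k^2D/N)^j$, and Corollary 8 applies with $N=\lceil Ck^2D/\varepsilon^2\rceil$.

The motif lower bound is the usual hub construction. We may assume $\eta=4^kp^\Delta\le1/2$. Make each vertex a hub independently with probability $\eta$. Join pairs containing a hub with probability $1/2$, and other pairs with probability $p$. Consider copies whose only hub plays a fixed vertex of degree $\Delta$. As $n\to\infty$, they contribute at least $\eta(1-\eta)^{k-1}2^{1-k}p^{-\Delta}\ge4$ to $\rho$. A tester cannot distinguish this graph from $G(n,p)$ until it touches a hub, which requires $\Omega(1/\eta)$ vertices. ∎

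**Proof of Theorem 6.** If $N<N_\chi$, some mixture is within total variation distance $1/4$ of $\lambda^{\otimes N}$, so no tester exists.

For the upper bound, $O(\lambda_{\min}^{-1}\log2m)$ samples suffice to reject every $\mu\not\le2\lambda$, by Chernoff bounds. So assume $\mu\le2\lambda$ throughout $\mathcal B$. For a prior $\pi$ and independent $\mu,\mu'\sim\pi$, put
$$m_j=\mathbb E\Big(\sum_\omega\frac{(\mu(\omega)-\lambda(\omega))(\mu'(\omega)-\lambda(\omega))}{\lambda(\omega)}\Big)^j .$$
This is the squared norm of a mean tensor power, so $m_j\ge0$. The $\chi^2$ divergence for $N$ samples is $\sum_{j\ge1}\binom Njm_j$.

Take $N=KN_\chi$ with an integer $K\ge4$, and replace each $\mu$ by $\nu=(\mu+\lambda)/2$. For every prior, the divergence becomes
$$\sum_{j\ge1}\binom Nj4^{-j}m_j\ge\frac K4\sum_{j\ge1}\binom{N_\chi}jm_j\ge\frac K{16}.$$

Let $T_0$ have least $L^2(\lambda^{\otimes N})$ norm in the closed convex hull of the densities $d\nu^{\otimes N}/d\lambda^{\otimes N}$. Put $T=T_0/\|T_0\|$, which is positive. The projection theorem gives $\int T\,d\nu^{\otimes N}\ge\|T_0\|\ge\sqrt K/4$ for every $\mu\in\mathcal B$.

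From $36N$ samples, compute $Y=\int T^2\,d(\hat\nu_1\times\dots\times\hat\nu_N)$ as in Lemma 7(b). Under $\lambda$, we have $\mathbb EY=1$. Under any $\mu\in\mathcal B$, the lemma gives $Y>K/144$ with probability at least $2/3$. Take $K$ to be a large constant. ∎

## 3. Second moments of permutation patterns

Let $X_1<\dots<X_k$ and $Y_1<\dots<Y_k$ be independent sorted uniform samples from $[0,1]$. Put $z_i=(X_i,Y_{\tau(i)})$. Then $z$ has the law of $k$ uniform points in the square conditioned to form $\tau$. For a probability density $f$ on the square,
$$F(f):=k!\,\Pr[k\text{ independent points from }f\text{ form }\tau]=\mathbb E\prod_if(z_i). \tag{2}$$

For $I\subseteq[k]$, let $g_I$ be the density of $X_I=(X_i)_{i\in I}$, and let $G_I$ be the density of $z_I$. Define
$$G_j=\sum_{|I|=j}G_I,\qquad A_j=\int G_j^2,\qquad R=R(\tau)=\max_{1\le j\le k}A_j^{1/j}.$$
Write $I\sim I'$ if $\tau$ induces the same pattern on both sets, and put $\kappa(I,I')=\int g_Ig_{I'}$. Then
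$$A_j=\sum_{|I|=j,\ I\sim I'}\kappa(I,I')\,\kappa(\tau I,\tau I'). \tag{3}$$
In particular $A_k=(k!)^2$. Cauchy–Schwarz gives $R\ge A_1\ge k^2$.

Realize a random permutation by $N$ uniform points. Then $U_N$ is the average of $k!\,\mathbf 1[\text{the points form }\tau]$ over ordered $k$-tuples of distinct points. This kernel is the density of $z$ listed in random order, so its $j$-point marginal has squared norm $j!A_j/(k)_j^2$. There are $(k)_j^2(N)_{2k-j}/j!$ pairs of tuples sharing $j$ points. With $A_0=1$, we get
$$\mathbb EU_N^2=\sum_{j=0}^kM_j,\qquad M_j=\frac{(N)_{2k-j}}{(N)_k^2}A_j .$$
Comparing the falling factorials term by term gives, for $N\ge4k$,
$$e^{-2k^2/N}N^{-j}A_j\le M_j\le(2/N)^jA_j. \tag{4}$$

**Proposition 9.** *$s(\tau,\varepsilon)\le CR/\varepsilon^2$.*

*Proof.* An *amalgam of order $m$* is a permutation of length $2k-m$ covered by an ordered pair of marked copies of $\tau$. Let $\mathcal M_m$ be the number of amalgams of order $m$. Put $e_r=\binom Nr/r!$, the expected count of any pattern of length $r$. Then $M_m=\mathcal M_me_{2k-m}/e_k^2$.

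The number $(e_kW_j)^2$ counts ordered pairs $K,K'$ of copies in some $v$, with $K\cap S=K'\cap S=J$. Break any ties in $v$. This destroys no copy and changes nothing outside $S$, since $u$ has no ties.

The pair is determined by $(K\setminus J,K'\setminus J)$. This is an occurrence in $u$ of a marked permutation obtained from an amalgam by deleting $j$ of its common points. Therefore
$$\mathbb EW_j^2\le\sum_{m\ge j}\binom mj\mathcal M_m\,e_{2k-m-j}/e_k^2 .$$
For $N\ge8R\ge8k^2$ and $r\le2k$, we have $e_{r-1}/e_r=r^2/(N-r+1)\le1$. By (4),
$$\operatorname{Var}U+\sum_j\mathbb EW_j^2\le2\sum_{m\ge1}2^mM_m\le16R/N .$$
Apply Corollary 8. ∎

To bound $R$ we compute $\kappa$. The *gaps* of $I=\{i_1<\dots<i_j\}$ are $a_t=i_{t+1}-i_t$ for $0\le t\le j$, where $i_0=0$ and $i_{j+1}=k+1$. If $\Delta_0,\dots,\Delta_j$ are the spacings that $j$ sorted points cut in $[0,1]$, then
$$g_I=k!\prod_t\frac{\Delta_t^{a_t-1}}{(a_t-1)!}. \tag{5}$$
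Let $I'$ have gaps $b_t$, and put $\beta(a,b)=2^{-(a+b-2)}\binom{a+b-2}{a-1}$. The Dirichlet integral gives
$$\kappa(I,I')=\frac{(k!)^2\,4^{k-j}}{(2k-j)!}\prod_{t=0}^j\beta(a_t,b_t)\le2k^{j+1/2}\prod_{t=0}^j\beta(a_t,b_t). \tag{6}$$
We use the standard binomial facts
$$\sum_{b\ge1}\beta(a,b)=2,\qquad\beta(a,b)\le\frac{C}{\sqrt{a+b}}\,e^{-c(\sqrt a-\sqrt b)^2}. \tag{7}$$
If $a_{t^*}$ is a largest gap of $I$, then (7) gives $\sqrt k\,\beta(a_{t^*},b_{t^*})\le C\sqrt{j+1}$.

**Proposition 10.** *Every $\tau$ has $R\le Ck^{5/2}$. For uniformly random $\tau$, we have $\mathbb EA_j\le(Ck^2)^j$ for all $j$.*

*Proof.* By (3) and Cauchy–Schwarz, $A_j\le\sum_{I,I'}\kappa(I,I')^2$. Fix $t^*$. The other $j$ pairs of gaps determine $I$ and $I'$. Each contributes at most $\sum_{a\le k}\sum_b\beta(a,b)^2\le C\sqrt k$. So $A_j\le C(j+1)^2(Ck^{5/2})^j$, which proves the first claim.

For the second claim, let $n_r$ be the sum of $\kappa(I,I')$ over pairs of $j$-sets with $|I\cap I'|=r$. We show that
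$$n_r\le(Ck)^j(k/j)^{j-r/2}. \tag{8}$$
Fix $t^*$, and fix which equalities $i_t=i'_{t'}$ hold. There are at most $(j+1)4^j$ choices. Reveal the pairs $(i_t,i'_t)$ in the order $t=1,\dots,t^*$ and then $t=j,\dots,t^*+1$. Each step reveals one new pair of gaps $(a,b)$. Since the gaps sum to $k+1$, we may insert a factor $e^{-ja/k}$ at every step at a total cost of $e^{2j}$.

Charge each of the $r$ equalities to the step at which both its sides become known. At a given step, the sum of $\beta(a,b)e^{-ja/k}$ over the permitted pairs is bounded as follows.

- With no charge, it is at most $2k/j$.
- One charge fixes $a$, $b$ or $a-b$. By (7), the sum is at most $C\sqrt{k/j}$.
- Two charges fix both $a$ and $b$, and the sum is at most 1.

Multiplying these bounds and using (6) proves (8).

Now fix pairs $(I,I')$ and $(J,J')$, each with intersection of size $r$. On the event that $\tau I=J$, $\tau I'=J'$ and $I\sim I'$, the restriction of $\tau$ to $I$ determines its restriction to $I'$. So this event has probability at most $j!/(k)_{2j-r}\le j!\,(e/k)^{2j-r}$. By (3) and (8),
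$$\mathbb EA_j\le\sum_{r=0}^jn_r^2\,j!\,(e/k)^{2j-r}\le(Ck^2)^j\sum_{r=0}^j\frac{j!}{j^{2j-r}}\le(C'k^2)^j.\qquad∎$$

Markov's inequality and a union bound give $\Pr[R>(t+1)Ck^2]\le\sum_{j\ge1}(t+1)^{-j}=1/t$. So Propositions 9 and 10 prove the upper bounds in Theorem 2.

## 4. Lower bounds for adaptive testers

We now prove the lower bounds in Theorem 2. By applying the quantile function, we may take the null law to be uniform on $[0,1]$.

Let $h=G_1/k$. This is the density of $(X,Y)=z_i$ for a uniform index $i$. We construct a function $\psi$ on the square such that $|\psi|\le1$ and, for every $x$,
$$\int\psi(x,y)\,dy=0,\qquad\int\psi(x,y)^2dy\le\alpha,\qquad\iint h\psi\ge c_0. \tag{9}$$
Here $c_0\in(0,1]$ is absolute, $\alpha=1$ in general, and $\alpha=C/\sqrt k$ for monotone $\tau$.

Suppose $k\ge256$. The variable $X$ is uniform. Given $X=x$, the variable $i-1$ has law $\mathrm{Bin}(k-1,x)$. Given also $i$, the variable $Y$ has mean $\tau(i)/(k+1)$ and variance at most $1/(4k)$.

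Let $S_x\subseteq[0,1]$ consist of the points within $k^{-1/2}$ of $\tau(i)/(k+1)$ for some $i$ with $|i-1-(k-1)x|\le2\sqrt{kx}$. Two applications of Chebyshev's inequality give $\Pr[Y\in S_x\mid X=x]\ge1/2$. For $x\le2^{-12}$,
$$|S_x|\le8\sqrt x+2/\sqrt k\le1/4 .$$
For monotone $\tau$, the centres are consecutive, so $|S_x|\le3/\sqrt k$. Hence $\psi=\mathbf 1[x\le2^{-12}]\,(\mathbf 1_{S_x}(y)-|S_x|)$ satisfies (9).

For the finitely many patterns with $k<256$, take $\psi=(h-1)/\|h-1\|_\infty$. The polynomial $h$ is not constant, because $h(0,\cdot)$ is the density of $Y_{\tau(1)}$.

Put $\theta=4\varepsilon/(c_0k)$. If $\theta>c_0/2$, then $k/\varepsilon$ is bounded and the lower bounds only assert that some query is needed. Otherwise, (2), Jensen's inequality and $\log(1+u)\ge u-u^2$ for $|u|\le1/2$ give
$$\log F(1+\theta\psi)\ge k\theta c_0-k\theta^2\ge2\varepsilon .$$

Generate an input with independent entries, where the density of entry $i$ is the average of $1+\theta\psi(x,\cdot)$ over $x\in[(i-1)/n,i/n]$. As $n\to\infty$, its normalized count has mean tending to $F(1+\theta\psi)\ge1+2\varepsilon$ and variance $O_k(1/n)$. So it is rejected with probability at least $2/3-o(1)$.

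By (9), each entry has relative entropy at most $\theta^2\alpha$ with respect to the uniform law. The chain rule and Pinsker's inequality show that any adaptive tester needs $\Omega(1/\theta^2\alpha)=\Omega(k^2/\alpha\varepsilon^2)$ queries. This completes the proof of Theorem 2. ∎

## 5. A matching sample lower bound for every pattern

The hard input raises the density around a hidden random copy $z$ of $\tau$. The numbers $A_j$ control both how visible this change is and how many copies it creates.

Divide the square into a $k\times k$ grid. Let $Z$ be the union of the cells that meet $z$, and let $|Z|\le k$ be the number of these cells. Put $V_j=k^{2j}\int_{Z^j}G_j$.

**Lemma 11.** *For each $1\le j\le k$, we have $\Pr[V_j\ge c^jA_j]\ge0.9$.*

*Proof.* **Step 1: a minorant.** Let $n_i$ and $n_i'$ be the numbers of points of $z$ in the column and in the row of $z_i$. The difference $X_{i+a}-X_i$ has the law of $X_a$, and $\sum_a\Pr[X_a\le1/k]=1$. Hence $\mathbb En_i\le3$, and likewise $\mathbb En_i'\le3$. Put
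$$V'=\sum_{|I|=j}\frac{G_j(z_I)}{\prod_{i\in I}n_i^2n_i'},\qquad V''=\mathbb E[V'\mid\text{the cell of each }z_i].$$

Given the cells, the horizontal coordinates within each column form a sorted uniform sample, and the same holds for rows. So $z_I$ has conditional density at most $k^{2j}\prod_{i\in I}n_in'_i$, supported on its own sequence of cells. At most $\prod_{i\in I}n_i$ sets share that sequence of cells. Thus $V_j\ge V''$. Also $\mathbb EV''\le\sum_I\int G_IG_j=A_j$.

**Step 2: nearby pairs dominate $A_j$.** For $I$ with gaps $a_t$, define
$$w(I)^2=k^{j+1/2}\prod_ta_t^{-1/2}.$$
Partition the $j$-sets into classes $Q$ by two pieces of data: the pattern of $\tau$ on $I$, and the integer parts of the square roots of the gaps of $I$ and of $\tau I$. Classes with a given pattern are indexed by points of $\mathbb Z^{2j+2}$.

Put $\omega_Q=\sum_{I\in Q}w(I)w(\tau I)$. By (3), (6) and (7),
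$$A_j\le C^j\sum_{Q,Q'\text{ with the same pattern}}\omega_Q\,\omega_{Q'}\,e^{-c|Q-Q'|^2}\le C'^{\,j}\sum_Q\omega_Q^2. \tag{10}$$
The last step uses $2\omega_Q\omega_{Q'}\le\omega_Q^2+\omega_{Q'}^2$.

**Step 3: nearby pairs typically contribute.** Let $I,I'$ lie in one class, with gaps $a_t,b_t$. Then $a_t/b_t\in[1/4,4]$ and $(a_t-b_t)^2/a_t\le9$.

The spacings of $X_I$ are Beta variables satisfying $\mathbb E\log\Delta_t\ge\log(a_t/(k+1))-1/a_t$. By (5) and Stirling's formula,
$$\mathbb E\log g_{I'}(X_I)\ge\log w(I')^2-\sum_t(b_t-1)\Big(\log\frac{b_t}{a_t}+\frac1{a_t}\Big)-Cj .$$
Since $\sum a_t=\sum b_t$, we have $\sum b_t\log(b_t/a_t)\le\sum(b_t-a_t)^2/a_t\le9(j+1)$. It follows that
$$\mathbb E\log g_{I'}(X_I)\ge\log\big(w(I)w(I')\big)-Cj .$$
The same holds for $\tau I$ and $\tau I'$. Since $I\sim I'$, we have $G_{I'}(z_I)=g_{I'}(X_I)\,g_{\tau I'}(Y_{\tau I})$.

**Step 4: conclusion.** Expand $G_j=\sum_{I'}G_{I'}$ in $V'$, and keep only the pairs $I,I'$ lying in a common class. Convexity gives $\mathbb E\log\sum_r e^{\xi_r}\ge\log\sum_r e^{\mathbb E\xi_r}$. Combining this with Step 3, the bounds $\mathbb E\log n_i,\ \mathbb E\log n_i'\le\log3$, and (10), we get
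$$\mathbb E\log V''\ge\mathbb E\log V'\ge\log\sum_Q\omega_Q^2-Cj\ge\log A_j-C'j .$$
The positive part of $\log(V''/A_j)$ has mean at most $\mathbb EV''/A_j\le1$. So its negative part has mean at most $C'j+1$. Markov's inequality finishes the proof. ∎

**Lemma 12.** *For each $c_1\in(0,1]$ there are $C_1,k_0$ such that the following holds. For $k\ge k_0$ and $\tau\in S_k$, some $j\in[k]$ and $0<\theta\le C_1k^2/R$ satisfy*
$$e^{-\theta}(c_1\theta/k^2)^jA_j\ge3 .$$

*Proof.* If $R\ge9k^2/c_1$, choose $j$ with $A_j=R^j$, and take $\theta=9k^2/(c_1R)\le1$. Otherwise take $j=k$ and $\theta=2e^2/c_1$. Since $A_k\ge(k/e)^{2k}$, the left side is then at least $e^{-\theta}2^k$. ∎

**Proof of Theorem 3.** We show that $N^*(\tau)=\Theta(R)$ and $s(\tau,\varepsilon)\ge cR$. With Proposition 9, this proves the theorem. Both claims are trivial for bounded $k$, so let $k$ be large.

By (4), $\operatorname{Var}U_N\le1$ when $N\ge4R$. Conversely, apply Lemma 12 with $c_1=1/4$ and put $N=\lceil2k^2/\theta\rceil\ge cR$. Then (4) gives $M_j\ge3$, so $\operatorname{Var}U_N\ge2$. The variance is nonincreasing in $N$, because $U_{N+1}$ is an average of variables distributed as $U_N$. Hence $N^*(\tau)=\Theta(R)$.

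Next apply Lemma 12 with the constant from Lemma 11. Consider the density
$$f_z=\frac{1+\theta\mathbf 1_Z}{1+\theta|Z|/k^2}.$$
Expand the product in (2) and keep its terms of degree $j$. With probability at least $0.9$,
$$F(f_z)\ge e^{-\theta}(\theta/k^2)^jV_j\ge3 .$$
Draw $z$, and let the input be the permutation formed by $n$ independent points from $f_z$. Given $z$, its normalized count tends to $F(f_z)$ in probability. So a tester rejects it with probability greater than $1/2$ for large $n$. A sample-based tester with $L$ samples sees only the pattern of $L$ independent points from $f_z$.

We compare these points with uniform points. Let $z'$ be an independent copy of $z$, with cell set $Z'$. Direct expansion gives $\int f_zf_{z'}\le1+\theta^2|Z\cap Z'|/k^2$. With $\zeta=L\theta^2/k^2$, the divergence of the mixture from uniform therefore satisfies
$$1+\chi^2\le\mathbb Ee^{\zeta|Z\cap Z'|}=\sum_{i\ge0}(e^\zeta-1)^i\,\mathbb E\binom{|Z\cap Z'|}i .$$

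For a set $\mathcal C$ of $i$ cells, let $D_{\mathcal C}$ consist of the horizontally sorted tuples with one point in each cell. These sets are disjoint and have volume $k^{-2i}$. By Cauchy–Schwarz,
$$\mathbb E\binom{|Z\cap Z'|}i=\sum_{\mathcal C}\Pr[\mathcal C\subseteq Z]^2\le\sum_{\mathcal C}\Big(\int_{D_{\mathcal C}}G_i\Big)^2\le k^{-2i}A_i\le(R/k^2)^i .$$
Finally, $\zeta\le\zeta R/k^2\le C_1^2L/R$. If $L\le cR$, then $\chi^2\le1/4$ and the total variation distance is at most $1/4$. The tester would then reject a random input with probability greater than $1/4$, a contradiction. ∎

## 6. A fast tester for all patterns at once

We now prove Theorem 4. Let $B$ be a power of two with $100k^2/\varepsilon\le B<200k^2/\varepsilon$, and assume $n\ge B^2$. Split the positions into $B$ consecutive blocks whose sizes differ by at most one.

For words, let $\mathcal J$ be the family of single letters. For permutation patterns, split $\mathbb R$ into $B$ consecutive bins of null probability $1/B$. Number the bins $0,\dots,B-1$, and let $\mathcal J$ be the family of dyadic intervals of bins.

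Write $\lambda(J)$ for the null probability of $J$, and $\nu_b(J)$ for the fraction of entries of block $b$ that lie in $J$. Put
$$d_b=\max_{J\in\mathcal J}\big|\sqrt{\nu_b(J)}-\sqrt{\lambda(J)}\big| .$$
Then
$$|\nu_b(J)/\lambda(J)-1|\le2d_b/\sqrt{\lambda(J)}+d_b^2/\lambda(J). \tag{11}$$
Call the input *$\eta$-jumbled* if $B^{-1}\sum_bd_b^2\le\eta^2$, where $0<\eta\le1/2$. We show that this property is cheap to test and that it controls every count.

### 6.1 Testing jumbledness

**Lemma 13.** *A nonadaptive test running in time $\eta^{-2}\operatorname{polylog}(|\mathcal J|/\eta)$ accepts a random input with probability at least $1-\delta$. It rejects every input that is not $\eta$-jumbled with probability at least $2/3$.*

*Proof.* Put $r=\lceil\log_2(4/\eta)\rceil$. For each $t\in\{2^{-1},\dots,2^{-r}\}$, choose $\lceil16rt^2/\eta^2\rceil$ random blocks. In each, sample $\ell=\lceil Ct^{-2}\log(|\mathcal J|/\eta)\rceil$ entries without replacement. Reject if the empirical value of $d_b$ exceeds $t/2$.

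The Chernoff–Hoeffding bound, with $\mathrm{KL}(a\|b)\ge(\sqrt a-\sqrt b)^2$, shows that the square root of an empirical frequency errs by more than $t/4$ with probability at most $2e^{-\ell t^2/16}$. For large $C$, no such error occurs anywhere, with probability at least $1-\delta$. On a random input, each sample is i.i.d. from the null law. This gives completeness.

If the input is not $\eta$-jumbled, then
$$\eta^2<\eta^2/16+\sum_t4t^2\Pr_b[d_b>t].$$
So some $t$ has $\Pr_b[d_b>t]\ge\eta^2/(8rt^2)$. The test chooses such a block and rejects with probability at least $1-e^{-2}-\delta$.

The number of queries is as claimed. To compute an empirical $d_b$, it suffices to examine the occupied dyadic intervals and their children. For words, with the letters presorted by probability, it suffices to examine the letters seen and the likeliest unseen letter. ∎

### 6.2 Reduction to blocks, and words

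For $\sigma\in\{0,1\}$, let $\mathcal Y_\sigma$ be the set of sequences in $\{0,\dots,B-1\}^k$ whose increments are at least $\sigma$. Both sets have size $(1\pm\varepsilon/100)B^k/k!$.

Let $(b_i)$ and $(y_i)$ be independent and uniform on $\mathcal Y_\sigma$. For a permutation pattern $\tau$ or a word $P$, respectively, put
$$Z_\sigma=\mathbb E\prod_iB\,\nu_{b_i}(y_{\tau(i)})\qquad\text{or}\qquad Z_\sigma=\mathbb E\prod_i\frac{\nu_{b_i}(P_i)}{\lambda(P_i)} .$$
Every copy has weakly ordered blocks and bins. Conversely, strictly ordered blocks and bins force a copy. Any product of $k$ block sizes is $(1\pm\varepsilon/50)(n/B)^k$. Hence
$$(1-\varepsilon/4)Z_1\le\rho(x)\le(1+\varepsilon/4)Z_0 .$$
It suffices to prove $|Z_\sigma-1|\le\varepsilon/2$ for both values of $\sigma$.

For any nonnegative function $f$ on the blocks,
$$\mathbb E\sum_{|I|=j}\prod_{i\in I}f(b_i)\le\Big(\frac kB\sum_bf(b)\Big)^j. \tag{12}$$
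To see this, fix a multiset of $j$ blocks and consider the expected number of sets $I$ that produce it. For $\sigma=1$, this is $0$ or $(k)_j/(B)_j$. For $\sigma=0$, it is $\binom{B+k-1}{k-j}/\binom{B+k-1}k$. Each is at most $(k/B)^j$.

For words, take $\eta=c\varepsilon\sqrt{p_{\min}}/k$. Write each factor of $Z_\sigma$ as $1$ plus an error and expand. By (11) and (12), an $\eta$-jumbled input satisfies
$$|Z_\sigma-1|\le\sum_{j\ge1}\big(2k\eta/\sqrt{p_{\min}}+k\eta^2/p_{\min}\big)^j\le\varepsilon/2 .$$
With Lemma 13, this proves Theorem 4 for words.

### 6.3 A counting lemma for permutation patterns

**Lemma 14.** *Let $I=\{i_1<\dots<i_j\}$ be nonempty with gaps $a_0,\dots,a_j$. Let $v_1,\dots,v_j$ be functions on $\{0,\dots,B-1\}$. Suppose that on every dyadic interval, of length $\ell$ say, the average of $v_t$ has absolute value at most $D_t\sqrt{B/\ell}$. Then*
$$\Big|\mathbb E\prod_{t=1}^jv_t(y_{i_t})\Big|\le\prod_{t=1}^j\frac{C\sqrt k\,\log^2\!B\cdot D_t}{\min(a_{t-1},a_t)^{1/4}} .$$

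*Proof.* **A random-walk representation.** Put $\theta=k/(B+(1-\sigma)(k-1))$, and let $\gamma(u)=\theta(1-\theta)^{u-\sigma}$ for integers $u\ge\sigma$. The sequence $y$ is a random walk with step law $\gamma$, started at $u_0=-\sigma$ and conditioned to be at $u_{j+1}=B-1+\sigma$ after $k+1$ steps. Write $\gamma_a=\gamma^{*a}$ and $L=u_{j+1}-u_0$. The expectation equals
$$\frac1{\gamma_{k+1}(L)}\sum_{u_1,\dots,u_j=0}^{B-1}\ \prod_{t=0}^j\gamma_{a_t}(u_{t+1}-u_t)\prod_{t=1}^jv_t(u_t). \tag{13}$$

We have $\gamma_a(u)=\theta\Pr[\mathrm{Bin}(u+(1-\sigma)a-1,\theta)=a-1]$ on its support. Put $w_a=\sqrt a/\theta$. Stirling's formula gives
$$\max\gamma_a\le C/w_a,\qquad\gamma_{k+1}(L)\ge c/w_k .$$
In the second estimate, the binomial has mean exactly $k$.

Since $\gamma_a$ is unimodal, $\sum_u|\gamma_a(u+1)-\gamma_a(u)|\le C/w_a$. For $a\ge2$, writing $\gamma_a=\gamma_{\lfloor a/2\rfloor}*\gamma_{\lceil a/2\rceil}$ shows that each increment has absolute value at most $C/w_a^2$.

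**A dyadic decomposition.** Let $\ell$ range over the powers of two up to $w_a$. Note that $1\le w_a\le B$ for $1\le a\le k$. Put
$$\Gamma_\ell(u,u')=\gamma_a\big(\ell\lfloor u'/\ell\rfloor-\ell\lfloor u/\ell\rfloor\big).$$
Let $H_{a,\ell}=\Gamma_\ell-\Gamma_{2\ell}$, except that $H_{a,\ell}=\Gamma_\ell$ at the largest scale. Then $\gamma_a(u'-u)=\sum_\ell H_{a,\ell}(u,u')$, and $H_{a,\ell}$ is constant on dyadic $\ell\times\ell$ squares.

Let $h_{a,\ell}(u)$ be the sum of the absolute increments of $\gamma_a$ within distance $2\ell$ of $u$, with $\gamma_a(u)$ added at the largest scale. Then $|H_{a,\ell}(u,u')|\le h_{a,\ell}(u'-u)$, and
$$\|h_{a,\ell}\|_1\le C\ell/w_a,\qquad\|h_{a,\ell}\|_\infty\le C\ell/w_a^2\quad(\text{the latter for }a\ge2). \tag{14}$$

We need the second bound only for one largest gap $a_{t^*}$. If all gaps equal 1, take $t^*=0$. Since $u_1-u_0\ge\sigma$ throughout (13), we may replace that one factor by the two-sided kernel $\theta(1-\theta)^{|u-\sigma|}$. For this kernel both bounds in (14) hold.

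**Estimating each term.** Expand (13) and fix scales $\ell_0,\dots,\ell_j$. Put $\phi_t=\ell_t/w_{a_t}\le1$. The product of the kernels is constant in $u_t$ on dyadic intervals of length $\min(\ell_{t-1},\ell_t)$. So we may replace $v_t$ by its averages on those intervals. Since $B/w_a\le k/\sqrt a$, these averages have absolute value at most
$$D_t\sqrt k\,\min(a_{t-1},a_t)^{-1/4}(\phi_{t-1}\phi_t)^{-1/2}. \tag{15}$$

The remaining sum of absolute values is at most the convolution of the functions $h_{a_t,\ell_t}$, evaluated at $L$. By (14), this is at most $w_{a_{t^*}}^{-1}\prod_{t=0}^jC\phi_t$. These factors $\phi_t$ absorb the negative powers in (15). Also
$$\big(\gamma_{k+1}(L)\,w_{a_{t^*}}\big)^{-1}\le C\sqrt{j+1}.$$
Summing over the at most $(C\log B)^{j+1}$ choices of scales proves the lemma. ∎

**Proof of Theorem 4 for permutation patterns.** Let the input be $\eta$-jumbled, where
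$$\eta=\frac{c\,\varepsilon}{k^{5/4}\log^3B},$$
and fix any $\tau$. By (11), the function $v=B\nu_b-1$ satisfies the hypothesis of Lemma 14 with $D=2d_b+\sqrt B\,d_b^2$.

For a rank $i$, write $d(i)$ for the value of $d$ at block $b_{\tau^{-1}(i)}$. Put $\Lambda=C\sqrt k\log^2B$. Expand $Z_\sigma$ and apply Lemma 14, conditionally on the blocks. This gives
$$|Z_\sigma-1|\le\sum_{m+l\ge1}\Lambda^{m+l}B^{l/2}E_{m,l},\qquad E_{m,l}=\mathbb E\sum_{I_1,I_2}\ \prod_{i\in I_1}d(i)\,r_i^{-1/4}\prod_{i\in I_2}d(i)^2 .$$
Here $I_1,I_2\subseteq[k]$ are disjoint sets of sizes $m,l$, and $r_i$ is the distance from $i$ to the nearest other point of $I_1\cup I_2\cup\{0,k+1\}$.

For each fixed $I_2$, we claim that
$$\sum_{I_1}\prod_{i\in I_1}r_i^{-1/2}\le C^{m+l}(k\log2k)^{m/2}. \tag{16}$$
Fix how $I_1$ and $I_2$ interleave, and on which side each point of $I_1$ has its nearest neighbour. There are at most $4^{m+l}$ choices. Each point of $I_1$ now points to another point of $I_1$ or to a fixed location, and the only cycles are mutual pairs.

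Repeatedly sum over a point at which no remaining point is pointing. Each such sum contributes at most $\sum_{a\le k}a^{-1/2}\le2\sqrt k$. Only mutual pairs remain, and each contributes at most $k\sum_{a\le k}a^{-1}$. This proves (16).

Write each summand of $E_{m,l}$ as
$$\Big(\prod_{I_1\cup I_2}d(i)\Big)\Big(\prod_{I_2}d(i)\prod_{I_1}r_i^{-1/4}\Big).$$
By Cauchy–Schwarz, (12) and (16),
$$E_{m,l}^2\le(2k\eta^2)^{m+l}\cdot(k\eta^2)^l\,C^{m+l}(k\log2k)^{m/2}.$$
Therefore
$$|Z_\sigma-1|\le\sum_{m+l\ge1}\big(C\Lambda k^{3/4}(\log2k)^{1/4}\eta\big)^m\big(C\Lambda k\sqrt B\,\eta^2\big)^l .$$
For small $c$, both bracketed quantities are at most $\varepsilon/8$, so the sum is at most $\varepsilon/2$.

Thus an $\eta$-jumbled input has $|\rho(x)-1|\le\varepsilon$ for every $\tau\in S_k$. Lemma 13 gives a tester running in time $\widetilde O(\eta^{-2})=\widetilde O(k^{5/2}/\varepsilon^2)$. ∎
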